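\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=0.8in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}

\title{Sharp Nordhaus--Gaddum Inequalities for the Spectral Radius\\ and the $k$th Eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\lambda_k(G)$ for the $k$th largest adjacency eigenvalue of a graph $G$. We prove that for every $k\ge2$ and every looped graph $G$ on $n\ge k$ vertices,
\[\lambda_1(G)+\lambda_k(\overline G)\le\frac{4k}{4k-1}n,\]
and we determine the case of equality. This confirms a conjecture of Agarwal et al., who proved the bound for $k\le2$. The result follows from a sharp quadratic inequality between $\lambda_1(G)$ and $\lambda_k(\overline G)$. For fixed $k\ge2$ and large $n$, we also find the exact maximum of $\lambda_1(G)+\lambda_k(\overline G)$ over simple graphs, together with all extremal graphs.
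\end{abstract}

\section{Introduction}

An inequality of Nordhaus--Gaddum type bounds the sum or product of a parameter of a graph and a parameter of its complement. The subject began with the chromatic number~\cite{NG} and is surveyed in~\cite{AH}. Here the parameters are the adjacency eigenvalues $\lambda_1(G)\ge\dots\ge\lambda_n(G)$ of a graph $G$ on $n$ vertices.

The oldest problem of this kind is to maximize $\lambda_1(G)+\lambda_1(\overline G)$. After bounds of Nosal~\cite{Nosal}, Nikiforov~\cite{Nik07} and Csikv\'ari~\cite{Csi}, Terpai~\cite{Ter} obtained the asymptotically tight bound $\frac43n-1$. The extremal graphs were found by Liu~\cite{Liu} for large $n$ and by Cheng and Weng~\cite{CW} for all $n$. Related problems have been settled recently. Kumar, Liu, Monterde, Pragada and Tait~\cite{KLMPT} proved that $\lambda_1(G)+\lambda_2(G)\le\frac87n$, and Huang and Wei~\cite{HW} found the exact maximum of this sum. Hou and Lu~\cite{HL} described all limit points of $(\lambda_1(G)/n,-\lambda_n(G)/n)$.

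Agarwal, Antley, Aulenbacher, Brooks, Gonzalez, Hawranick, Linz, Lu and Williams~\cite{A+} studied the mixed sums $\lambda_i(G)+\lambda_j(\overline G)$ and the constants
\[\alpha_{i,j}=\lim_{n\to\infty}\frac1n\max_G\bigl(\lambda_i(G)+\lambda_j(\overline G)\bigr),\]
where $G$ runs over simple graphs on $n$ vertices. The limits exist by a theorem of Nikiforov~\cite{Nik06}, and they do not change if loops are allowed. (Looped graphs, their complements and their blowups are defined in Section~2.) The first bound below is the main theorem of~\cite{A+}.

\begin{theorem}[Agarwal et al.~{\cite[Theorems 4 and 7]{A+}}]\label{thm:old}
Every looped graph $G$ on $n\ge k\ge2$ vertices satisfies
\[\lambda_1(G)+\lambda_2(\overline G)\le\frac87n\qquad\text{and}\qquad
\lambda_1(G)+\lambda_k(\overline G)\le\frac{k+\sqrt{k(4k-1)}}{3k-1}n.\]
\end{theorem}

They showed by a construction that $\alpha_{1,k}\ge\frac{4k}{4k-1}$, and conjectured that the construction is optimal for every $k$~\cite[Conjecture 6]{A+}. To our knowledge, Theorem~\ref{thm:old} has remained the best upper bound for every $k\ge3$. Our main result proves the conjecture and shows that the extremal graph is unique. We write $J_m$ for the complete graph on $m$ vertices with a loop at every vertex.

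\begin{theorem}\label{thm:main}
Let $2\le k\le n$. For any looped graph $G$ on $n$ vertices,
\[\lambda_1(G)+\lambda_k(\overline G)\le\frac{4k}{4k-1}n.\]
Equality holds if and only if $(4k-1)\mid n$ and $G$ is a blowup of $\overline{kJ_2\cup(2k-1)K_1}$. Thus $\alpha_{1,k}=\frac{4k}{4k-1}$.
\end{theorem}

In particular $\alpha_{1,3}=\frac{12}{11}$, $\alpha_{1,4}=\frac{16}{15}$ and $\alpha_{1,5}=\frac{20}{19}$. We deduce Theorem~\ref{thm:main} from a stronger statement, which is tight for each integer value of $\lambda_k(\overline G)$ between $1$ and $n/k$.

\begin{theorem}\label{thm:quad}
Let $2\le k\le n$, and let $G$ be a looped graph on $n$ vertices with $\lambda_k(\overline G)>0$. Then
\begin{equation}\label{eq:quad}
\bigl(n-\lambda_1(G)\bigr)\bigl(\lambda_1(G)+\lambda_k(\overline G)\bigr)\ge k\,\lambda_k(\overline G)^2.
\end{equation}
Equality holds if and only if $\overline G=kJ_m\cup(n-km)K_1$ for some integer $1\le m\le n/k$.
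\end{theorem}

Inequality~\eqref{eq:quad} appears in the proof of~\cite[Lemma 12]{A+} under an extra hypothesis: there are $k$ nonzero nonnegative vectors $u$ with disjoint supports and $A(\overline G)u\ge\lambda_k(\overline G)u$. Such vectors always exist for $k\le2$, and their possible absence was the obstacle for $k\ge3$. We keep the idea from~\cite{A+} of testing a Perron vector of $G$ against solutions of this vector inequality. However, we use just one solution, which is maximal subject to having entries in $[0,1]$, as in a discrete obstacle problem. The factor $k$ then comes from a trace estimate for a Schur complement, and disjoint supports are not needed.

Theorem~\ref{thm:quad} also handles weighted sums.

\begin{corollary}\label{cor:weighted}
Let $2\le k\le n$ and $t\ge0$. For any looped graph $G$ on $n$ vertices,
\[\lambda_1(G)+t\lambda_k(\overline G)\le\frac{2k-1+t+2\sqrt{k(k-t+t^2)}}{4k-1}\,n.\]
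The constant is best possible for $0\le t\le\frac{2k-1}{k-1}$.
\end{corollary}

For a simple graph $G$ with its usual complement, Theorem~\ref{thm:main} gives $\lambda_1(G)+\lambda_k(\overline G)\le\frac{4k}{4k-1}n-1$ for all $n\ge k$. In Section~4 we determine the exact maximum when $n$ is large. Let $G_{n,m}$ be the simple graph whose complement is $kK_m\cup(n-km)K_1$.

\begin{theorem}\label{thm:simple}
Fix $k\ge2$ and let $n$ be sufficiently large. A simple graph on $n$ vertices maximizes $\lambda_1(G)+\lambda_k(\overline G)$ if and only if it is $G_{n,m}$ for an integer $m$ with
\[\frac{2n-1}{4k-1}\le m\le\frac{2n-1}{4k-1}+1.\]
The maximum equals
\[\frac{n+m-3+\sqrt{(n+m-1)^2-4km(m-1)}}2=\frac{4k}{4k-1}n-\frac{6k-1}{4k-1}+O\Bigl(\frac1n\Bigr).\]
\end{theorem}

Already for $k=2$ this sharpens the bound $\frac87n-1$ of~\cite[Theorem 3]{A+} to $\frac87n-\frac{11}7+O(1/n)$. We do not compute how large $n$ must be in Theorem~\ref{thm:simple}.

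\section{Background on looped graphs}

We follow the conventions of~\cite{A+}. A \emph{looped graph} $G$ is given by a symmetric $\{0,1\}$-matrix $A(G)$ with arbitrary diagonal. Its complement has matrix $J-A(G)$, where $J$ is the all-ones matrix, and its $t$-\emph{blowup} has matrix $A(G)\otimes J$ with $J$ of order $t$. A loop contributes $1$ to the degree. If $G$ is simple, then its complement as a looped graph is its usual complement with a loop added at each vertex, so the two spectra differ by a shift of $1$.

Inequalities between vectors are entrywise, and $\one$ is the all-ones vector. For a set $S$ of vertices, $u_S$ is the restriction of a vector $u$ to $S$, and $B_S$ is the principal submatrix of $B$ on $S$. We use the Perron--Frobenius theorem and Sylvester's law of inertia freely; see~\cite{HJ}.

Throughout, $2\le k\le n$, $A=A(G)$ and $B=J-A$. We set
\begin{gather*}
\lambda=\lambda_1(A),\qquad \mu=\lambda_k(B),\qquad \rho=\lambda_1(B),\qquad \nu=\max\{0,-\lambda_n(B)\},\\
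s=\lambda+\mu,\qquad \eta=n-\lambda,\qquad \delta=\rho-\mu,\qquad \gamma=\mu-\eta,\qquad E=s\eta-k\mu^2.
\end{gather*}
Thus \eqref{eq:quad} says that $E\ge0$. Completing the square gives
\begin{equation}\label{eq:square}
E=s\Bigl(n-\frac{4k-1}{4k}s\Bigr)-k\Bigl(\mu-\frac s{2k}\Bigr)^2.
\end{equation}

Let $x\ge0$ satisfy $Ax=\lambda x$ and $\one^\top x=1$, and let $w=Bx$. Then
\begin{equation}\label{eq:w}
w=\one-\lambda x,\qquad 0\le w\le\one,\qquad \lambda x\le\one,\qquad \one^\top w=\eta.
\end{equation}
These relations determine the spectral radii of the extremal graphs.

\begin{lemma}\label{lem:examples}
Let $1\le m\le n/k$ be an integer.
\begin{enumerate}
\item If $\overline G=kJ_m\cup(n-km)K_1$, then $\mu=m$, $s\ge n$ and $s\eta=km^2$.
\item If $G=G_{n,m}$, then $\mu=m$, $s\ge n$ and $s(\eta-1)=km(m-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\mu=m$, and $\lambda\ge n-m$ because $G$ has minimum degree $n-m$. Since $G$ is connected, $x$ is constant on the orbits of its automorphism group. By~\eqref{eq:w}, it equals $1/(\lambda+m)$ on the $k$ cliques of the complement. On the other vertices it equals $1/\lambda$ in the first case and $1/(\lambda+1)$ in the second. The equation $\one^\top x=1$ rearranges to the stated identities.
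\end{proof}

\section{Maximizing \texorpdfstring{$\lambda_1(G)+\lambda_k(\overline G)$}{the mixed sum}}

All lemmas in this section assume $\mu>0$. The first will confine the spectrum of $B$ when $E$ is small. Like the proof of~\cite[Theorem 7]{A+}, it counts edges with $\tr B^2$.

\begin{lemma}\label{lem:apriori}
We have $\eta>0$, $\mu\gamma+E\ge0$, and
\begin{equation}\label{eq:apriori}
\delta(\rho-\nu+\gamma)+\nu^2\le\nu\gamma+E.
\end{equation}
\end{lemma}

\begin{proof}
Let $e=\one^\top B\one=\tr B^2$. The matrices $\rho I-B$, $B+\nu I$ and $\lambda I+B=(\lambda I-A)+J$ commute and are positive semidefinite, so their product is positive semidefinite. By~\eqref{eq:w}, we have $(\lambda I+B)x=\one$, $x^\top B\one=\eta$ and $x^\top B^2\one=e-\lambda\eta$. Hence
\[0\le x^\top(\rho I-B)(B+\nu I)\one=\rho\nu+(\rho-\nu)\eta-e+\lambda\eta.\]
Since $e\ge\rho^2+(k-1)\mu^2+\nu^2$, it follows that
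\begin{equation}\label{eq:apriori0}
(\rho-\nu)(\rho-\eta)+\nu^2\le\lambda\eta-(k-1)\mu^2=\mu\gamma+E.
\end{equation}
Now $\rho\ge\nu$ by Perron--Frobenius, and $\rho\ge e/n\ge\eta$ because $\lambda\ge n-e/n$. So the left side of~\eqref{eq:apriori0} is nonnegative, which gives the first two claims. The identity $(\rho-\nu)(\rho-\eta)=\delta(\rho-\nu+\gamma)+\mu\gamma-\nu\gamma$ turns~\eqref{eq:apriori0} into~\eqref{eq:apriori}.
\end{proof}

We now define the vector on which the proof rests. Choose $\phi$ with the largest sum of entries in the nonempty compact set
\[\{u\in[0,1]^n: Bu\ge\mu u\}.\]
Let $S=\{i:\phi_i=1\}$, let $T$ be the set of remaining vertices, and put
\[\sigma=\one^\top\phi,\qquad y=B\phi,\qquad h=y-\mu\phi,\qquad g=\one-\phi,\qquad q=Bg.\]
The vectors $y,h,g,q$ are all nonnegative. For the graphs in Lemma~\ref{lem:examples}(1), $\phi$ is the indicator of the $k$ cliques, $\sigma=k\mu$ and $h=q=0$.

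\begin{lemma}\label{lem:phi}
\quad
\begin{enumerate}
\item We have $h_T=0$, and $\lambda_1(B_T)<\mu$ if $T\ne\emptyset$. In particular, $S\ne\emptyset$.
\item We have $\one^\top h\le\delta\sigma$.
\item If $h=0$, then $\overline G$ has at least $k$ components with spectral radius $\mu$, and $x>0$.
\item We have $s\,\phi^\top x=\sigma-h^\top x$ and
\begin{equation}\label{eq:identity}
s\eta=\mu\sigma+\one^\top h-h^\top w+s\,q^\top x.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $h_i>0$ for some $i\in T$, then $\phi_i$ can be increased slightly, contrary to the choice of $\phi$. If $\lambda_1(B_T)\ge\mu$, extend a nonnegative Perron vector of $B_T$ by zero to a vector $u$. Then $Bu\ge\mu u$, so a small positive multiple of $u$ can be added to $\phi$, again a contradiction. As $\rho\ge\mu$, the set $T$ cannot contain every vertex.

(2) By (1), $\one^\top h=\phi^\top h=\phi^\top(B-\mu I)\phi\le\delta\|\phi\|^2\le\delta\sigma$.

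(3) Here $B\phi=\mu\phi$. A component on which $\phi$ is not identically zero therefore has spectral radius $\mu$. Every other component lies in $T$ and has smaller spectral radius. Each component contributes at most one eigenvalue that is at least $\mu$, so there are at least $k$ components of the first kind. Hence $G$ is connected and $x>0$.

(4) We have $\phi^\top w=y^\top x=\mu\phi^\top x+h^\top x$, while \eqref{eq:w} gives $\phi^\top w=\sigma-\lambda\phi^\top x$. This proves the first identity, and with it
\[s\,\phi^\top w=\mu\sigma+\lambda h^\top x=\mu\sigma+\one^\top h-h^\top w.\]
Finally, $\eta=\phi^\top w+g^\top w=\phi^\top w+q^\top x$.
\end{proof}

The next lemma is the main step. It bounds the first two terms of~\eqref{eq:identity} below by $k\mu^2$ plus a surplus, which will pay for the negative term $-h^\top w$. When $\nu<\mu$, we define
\[\xi=\delta\max\Bigl\{\frac{\mu+\rho}{\mu},\ \frac{\mu}{\mu-\nu}\Bigr\}.\]

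\begin{lemma}\label{lem:trace}
If $\nu<\mu$, then
\begin{equation}\label{eq:trace}
\mu\sigma+\one^\top h\ge k\mu^2+\frac{2\mu}{(\mu+\xi)\sigma}\,h^\top y.
\end{equation}
In particular, $\rho\sigma\ge k\mu^2$.
\end{lemma}

\begin{proof}
Let $C$ be the $T\times S$ block of $B$, and define
\[M=(\mu I-B_T)^{-1},\qquad P=C^\top MC,\qquad R=B_S+P,\]
with $P=0$ if $T=\emptyset$. By Lemma~\ref{lem:phi}(1), $M=\sum_{j\ge0}\mu^{-j-1}B_T^j$ is positive definite and has nonnegative entries. So $P$ is positive semidefinite, and $P$ and $R$ have nonnegative entries. The equation $h_T=0$ says that $\phi_T=MC\one$, whence
\begin{equation}\label{eq:rowsum}
R\one=y_S=\mu\one+h_S.
\end{equation}
Taking a Schur complement shows that $B-\mu I$ is congruent to $(R-\mu I)\oplus(-M^{-1})$. Therefore $R$ has at least $k$ eigenvalues that are at least $\mu$.

Since the entries of $B$ are at most $1$,
\[\tr(RB_S)\le\one^\top R\one=\mu|S|+\one^\top h,\qquad
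\tr P=\sum_{i,j}C_{ij}(MC)_{ij}\le\one^\top MC\one=\sigma-|S|.\]
Let $(v_j)$ be an orthonormal basis of eigenvectors of $R$, with eigenvalues $\theta_j$. Write $\theta_j=b_j+c_j$, where $b_j=v_j^\top B_Sv_j$ and $c_j=v_j^\top Pv_j\ge0$. The two trace bounds give
\[\mu\sigma+\one^\top h\ge\tr(RB_S)+\mu\tr P=\sum_j(\theta_jb_j+\mu c_j).\]
Each summand can be written in two ways:
\[\theta_jb_j+\mu c_j=\theta_j^2+(\mu-\theta_j)c_j=\mu^2+(\theta_j-\mu)(\mu+b_j).\]
The first form shows that the summands with $\theta_j<\mu$ are nonnegative. Using the second form for the others, we obtain
\begin{equation}\label{eq:surplus}
\mu\sigma+\one^\top h\ge k\mu^2+\sum_{\theta_j\ge\mu}(\theta_j-\mu)\,v_j^\top Wv_j,\qquad\text{where }W=\mu I+B_S.
\end{equation}

As $\nu<\mu$, both $\mu I+B$ and $W$ are positive definite. Put $N=y_S^\top W^{-1}y_S>0$. By Cauchy--Schwarz, $v_j^\top Wv_j\ge(v_j^\top y_S)^2/N$, so the sum in~\eqref{eq:surplus} is at least $y_S^\top(R-\mu I)y_S/N$. By~\eqref{eq:rowsum} and the nonnegativity of $R$ and $h$,
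\[y_S^\top(R-\mu I)y_S=\mu^2\one^\top h+\mu\|h\|^2+h_S^\top Rh_S\ge\mu\,h^\top y.\]

It remains to prove that $N\le\frac12(\mu+\xi)\sigma$. The number $N$ is the maximum of $2u^\top y-u^\top(\mu I+B)u$ over vectors $u$ supported on $S$. Dropping the restriction on the support gives
\[N\le y^\top(\mu I+B)^{-1}y=\phi^\top f(B)\phi,\qquad\text{where }f(t)=\frac{t^2}{\mu+t}=t-\mu+\frac{\mu^2}{\mu+t}.\]
The function $f$ is convex on $[-\nu,\rho]$, so on this interval it lies below its chord
\[\ell(t)=t-\mu+\frac{\mu^2(\mu+\rho-\nu-t)}{(\mu+\rho)(\mu-\nu)}.\]
Thus $N\le\ell(\bar t)\|\phi\|^2$, where $\bar t=\phi^\top B\phi/\|\phi\|^2\in[\mu,\rho]$. At the ends of $[\mu,\rho]$ we have
\[\ell(\mu)=\frac{\mu^2(\rho-\nu)}{(\mu+\rho)(\mu-\nu)}\le\frac12\Bigl(\mu+\frac{\mu\delta}{\mu-\nu}\Bigr),\qquad
\ell(\rho)=\frac{\rho^2}{\mu+\rho}\le\frac12\Bigl(\mu+\frac{\delta(\mu+\rho)}\mu\Bigr).\]
Hence $\ell(\bar t)\le\frac12(\mu+\xi)$. Since $\|\phi\|^2\le\sigma$, this proves~\eqref{eq:trace}. The last assertion follows from Lemma~\ref{lem:phi}(2).
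\end{proof}

We now bound the negative term of~\eqref{eq:identity}, one vertex at a time.

\begin{lemma}\label{lem:vertex}
If $\sigma>\eta$, then
\[h^\top w\le\frac{h^\top y}{\sigma-\eta}+\lambda\sum_{i\in S}q_ix_i.\]
\end{lemma}

\begin{proof}
Put $\tau=\sigma-\eta$. By~\eqref{eq:w}, $\lambda w=B(\lambda x)\le B\one=y+q$. Also $q_i\le\one^\top g=n-\sigma=\lambda-\tau$ for every $i$. Therefore
\[\tau w_i=\lambda w_i-(\lambda-\tau)w_i\le y_i+q_i-q_iw_i=y_i+\lambda q_ix_i.\]
If $h_i\le\tau$, multiplying by $h_i/\tau$ gives $h_iw_i\le h_iy_i/\tau+\lambda q_ix_i$. If $h_i>\tau$, then $y_i>\tau$, and $h_iw_i\le h_i\le h_iy_i/\tau$. Summing over $i\in S$ finishes the proof, as $h_T=0$.
\end{proof}

With these lemmas we can prove Theorem~\ref{thm:quad}, which says that $E\ge0$ and identifies the graphs with $E=0$.

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
By Lemma~\ref{lem:examples}, the stated graphs have $E=0$. We assume that $E\le0$ and show that $G$ is one of them.

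Lemma~\ref{lem:apriori} gives $0\le\gamma<\mu$. Since $\rho\ge\nu$, the first term in~\eqref{eq:apriori} is nonnegative, so $\nu\le\gamma<\mu$. In particular, Lemma~\ref{lem:trace} applies. Moreover $\rho-\nu+\gamma\ge\mu$, so \eqref{eq:apriori} yields
\begin{equation}\label{eq:delta}
\mu\delta\le\nu(\gamma-\nu).
\end{equation}

We claim that $h=0$. If $\delta=0$, this follows from Lemma~\ref{lem:phi}(2). Suppose that $\delta>0$. Then \eqref{eq:delta} gives $\nu<\gamma$ and $\delta\le\gamma^2/(4\mu)<\gamma/4<\mu/4$. Hence
\[\frac{\delta(\mu+\rho)}\mu+\delta<\frac{13}4\delta<\gamma,\qquad
\frac{\mu\delta}{\mu-\nu}+\delta\le\nu+\frac\nu\mu(\gamma-\nu)<\gamma.\]
That is, $\xi+\delta<\gamma$. From $\rho\sigma\ge k\mu^2\ge2\mu^2$ and $\eta\le\mu$ we get $\eta/\sigma\le\rho\eta/(2\mu^2)\le(\eta+\delta)/(2\mu)$. Consequently
\[\frac{\mu+\xi}{2\mu}+\frac\eta\sigma\le1+\frac{\xi+\delta-\gamma}{2\mu}<1.\]
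This shows that $\sigma>\eta$ and that
\[c:=\frac{2\mu}{(\mu+\xi)\sigma}-\frac1{\sigma-\eta}>0.\]
Substituting Lemmas~\ref{lem:trace} and~\ref{lem:vertex} into~\eqref{eq:identity}, we find
\[0\ge E\ge c\,h^\top y+\mu\,q^\top x.\]
Since $y\ge h\ge0$, this forces $h=0$ and proves the claim.

Now \eqref{eq:identity} reads $E=(\mu\sigma-k\mu^2)+s\,q^\top x$, and both terms are nonnegative by Lemma~\ref{lem:trace}. So $\sigma=k\mu$ and $q^\top x=0$. By Lemma~\ref{lem:phi}(3) we have $x>0$, and thus $Bg=q=0$. It follows that $\phi_i=1$ whenever row $i$ of $B$ is nonzero, and that $B\one=\mu\phi$. Therefore $\overline G$ has exactly $k\mu$ vertices of degree $\mu$, and all its other vertices have degree $0$. By Lemma~\ref{lem:phi}(3), these $k\mu$ vertices form at least $k$ components, and each of them has at least $\mu$ vertices. Hence $\overline G=kJ_\mu\cup(n-k\mu)K_1$.
\end{proof}

The linear bounds follow quickly.

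\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mu\le0$, then $s\le n$. Otherwise $E\ge0$, and \eqref{eq:square} gives $s\le\frac{4k}{4k-1}n$. Equality forces $E=0$ and $\mu=s/(2k)=2n/(4k-1)$. By Theorem~\ref{thm:quad}, $\mu$ is then an integer, so $n=(4k-1)t$ for an integer $t$, and $\overline G=kJ_{2t}\cup(2k-1)tK_1$. This is the stated blowup. Conversely, for this graph Lemma~\ref{lem:examples} gives $s(n-s+2t)=4kt^2$ and $s\ge n$, so $s=4kt$. Deleting all loops changes each eigenvalue by at most $1$, which gives the value of $\alpha_{1,k}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weighted}]
If $\mu>0$, then Theorem~\ref{thm:quad} places the point $(a,b)=(\lambda/n,\mu/n)$ in the ellipse $a^2+ab+kb^2\le a+b$. In terms of the center $(a_0,b_0)=\bigl(\frac{2k-1}{4k-1},\frac1{4k-1}\bigr)$, this ellipse is
\[(a-a_0)^2+(a-a_0)(b-b_0)+k(b-b_0)^2\le\frac k{4k-1}.\]
By Cauchy--Schwarz for this quadratic form, the maximum of $a+tb$ on the ellipse is the stated constant. The ellipse contains $(1,0)$, so the constant is at least $1$, which covers the case $\mu\le0$.

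As $n\to\infty$, the graphs of Lemma~\ref{lem:examples}(1) approach every point of the boundary arc with $0\le b\le1/k$ and $a+b\ge1$. Along this arc the outer normal $(2a+b-1,\,a+2kb-1)$ turns continuously from $(1,0)$ to a positive multiple of $(k-1,2k-1)$. This proves tightness in the stated range.
\end{proof}

\section{The exact maximum for simple graphs}

In this section $G$ is simple and $\overline G$ is its usual complement. We keep the notation $B=J-A$, so that $B=A(\overline G)+I$ and $s=\lambda_1(G)+\lambda_k(\overline G)+1$. All implied constants depend only on $k$. Define
\[F(z,t)=z(n-1-z+t)-kt(t-1),\qquad r=\frac{2n-1}{4k-1}.\]
We first compare the graphs $G_{n,m}$ with each other. Let $s_m$ be the value of $s$ for $G_{n,m}$.

\begin{lemma}\label{lem:bestm}
Let $n\ge2k$ and $1\le m\le n/k$. Then $s_m$ is the larger root of $F(\cdot,m)$. We have $s_m\ge2kr$ if and only if $r\le m\le r+1$, with equality if and only if $m\in\{r,r+1\}$. For $r\le m\le r+1$ we have $s_m=2kr+O(1/n)$.
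\end{lemma}

\begin{proof}
By Lemma~\ref{lem:examples}, $F(s_m,m)=0$ and $s_m\ge n$. For $z\ge n$, the derivative of $F(z,m)$ with respect to $z$ is at most $-n/2$. Since $2kr\ge n$, all the claims follow from the identity $F(2kr,t)=k(t-r)(r+1-t)$.
\end{proof}

To prove Theorem~\ref{thm:simple}, it remains to show that every extremal graph is some $G_{n,m}$. We estimate $F(s,\mu)$ from both sides and find that the estimates are compatible only when $\mu$ is an integer.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $G$ be extremal and let $n$ be large. By Lemma~\ref{lem:bestm}, $s\ge2kr>n$, so $\mu>0$ and the results of Section~3 apply. Since $E\ge0$ and $n-\frac{4k-1}{4k}s\le\frac12$, equation~\eqref{eq:square} gives
\[s=\frac{4k}{4k-1}n+O(1),\qquad E=O(n),\qquad \mu=\frac{2n}{4k-1}+o(n).\]
Hence both $\eta$ and $\gamma$ equal $\mu/2+o(n)$. From~\eqref{eq:apriori} we obtain first $\nu\le\mu/2+o(n)$ and then $\delta\le\mu/16+o(n)$. Thus $\xi\le\frac{33}{256}\mu+o(n)$. Lemma~\ref{lem:trace} applies, and for large $n$ we have
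\begin{equation}\label{eq:room}
\frac{\mu+\xi}{2(\mu-1)}<\frac35,\qquad \frac\eta\sigma\le\frac{\rho\eta}{2\mu^2}<\frac3{10}.
\end{equation}

Put $\Delta=F(s,\mu)=s(\eta-1)-k\mu(\mu-1)$ and $p=A(\overline G)g=q-g$. Then $p\ge0$, and $p$ agrees with $q$ on $S$. By Lemma~\ref{lem:phi}(4), $s=\sigma-h^\top x+s\,g^\top x$. Subtracting this from~\eqref{eq:identity} gives
\begin{equation}\label{eq:identity2}
s(\eta-1)=(\mu-1)\sigma+\one^\top h-h^\top w+h^\top x+s\,p^\top x.
\end{equation}
The first two terms on the right add up to at least $\frac{\mu-1}\mu(\mu\sigma+\one^\top h)$. Lemmas~\ref{lem:trace} and~\ref{lem:vertex} and the bounds~\eqref{eq:room} therefore yield
\begin{equation}\label{eq:lower}
\Delta\ge\Bigl(\frac{2(\mu-1)}{(\mu+\xi)\sigma}-\frac1{\sigma-\eta}\Bigr)h^\top y+\mu\,p^\top x\ge\frac{h^\top y}{5n}+\mu\,p^\top x\ge0.
\end{equation}

For an upper bound on $\Delta$, write $F(s,t)=F(s,t_0)-k(t-t_0)^2$, where $t_0=(s+k)/(2k)$. Extremality gives $s\ge s_m$, and so $F(s,m)\le0$, for every integer $1\le m\le n/k$. For large $n$, this range includes the integers nearest to $t_0$ and to $\mu$. Taking $m$ nearest to $t_0$ and using $\Delta\ge0$, we see that $|\mu-t_0|\le\frac12$. Now take $m$ nearest to $\mu$, and put $\varepsilon=|\mu-m|\le\frac12$. Then
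\begin{equation}\label{eq:upper}
\Delta\le F(s,\mu)-F(s,m)=k(m-\mu)(m+\mu-2t_0)\le\tfrac32k\varepsilon.
\end{equation}

Since $h^\top y\ge\mu\one^\top h$, the bounds \eqref{eq:lower} and~\eqref{eq:upper} give $\one^\top h=O(\varepsilon)$. In particular $y_i\le\mu+O(1)$ for all $i$, and $\sigma\ge k\mu-O(1)$ by~\eqref{eq:trace}. As in the proof of Lemma~\ref{lem:vertex}, $\lambda w_i\le y_i+n-\sigma$. So for every vertex $i$,
\[\lambda^2x_i=\lambda-\lambda w_i\ge\sigma-\eta-\mu-O(1)\ge\bigl(k-\tfrac32\bigr)\mu-o(n).\]
Thus $\mu x_i$ is bounded below by a positive constant, and \eqref{eq:lower} and~\eqref{eq:upper} also give $\one^\top p=O(\varepsilon)$.

The degree vector of $\overline G$ is
\[d=A(\overline G)(\phi+g)=(\mu-1)\phi+h+p.\]
Degrees are integers, so $\varepsilon\le|d_i-(\mu-1)|\le h_i+p_i+(\mu-1)g_i$ for every $i$. Multiply by $\phi_i$ and sum over $i$. Using $(\mu-1)\phi\le d$ and $d^\top g=\one^\top p$, we get
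\[\varepsilon\sigma\le\one^\top h+2\cdot\one^\top p=O(\varepsilon).\]
As $\sigma\to\infty$, we conclude that $\varepsilon=0$ for large $n$. Hence $\Delta=0$ and $h=p=0$.

Now $p=0$ shows that $\phi_i=1$ at every non-isolated vertex of $\overline G$. Since $d=(\mu-1)\phi$, there are exactly $\sigma$ such vertices, each of degree $\mu-1$. Equation~\eqref{eq:identity2} and $\Delta=0$ give $\sigma=k\mu$. By Lemma~\ref{lem:phi}(3), these vertices form at least $k$ components, and each of them has at least $\mu$ vertices. Therefore $G=G_{n,\mu}$. Lemma~\ref{lem:bestm} identifies the optimal values of $m$, and the maximum is $s_m-1$.
\end{proof}

\end{document}
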